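\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\SocA}{\operatorname{SocA}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}
\setlist[enumerate]{leftmargin=2em,itemsep=.2ex,label=\textup{(\roman*)}}

\title{Center-preserving constituents of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
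\subjclass{20C15 (Primary), 20C20, 22D10 (Secondary)}

\begin{document}

\begin{abstract}
Let $\rho$ be an irreducible representation of a subgroup $H$ of a finite group $G$.
Caprace, Janssens and Thilmany proved that if $\rho$ is faithful, then some constituent of $\ind_H^G(\rho)$ is center-preserving on $H$.
We show, with no hypothesis on $\rho$, that such a constituent exists if and only if one exists for each Sylow subgroup of $H$ separately.
For faithful $\rho$, we show that these constituents account for at least $\varphi(n)/n$ of the dimension, where $n=[\rZ(H):H\cap \rZ(G)]$, and that this bound is attained for every $H$ and every possible $n$.
We also extend the existence theorem to fields of any characteristic, and determine all the irreducible unitary representations of arbitrary discrete groups for which it holds in every overgroup.
\end{abstract}

\maketitle

\section{Introduction}

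Two classical theorems describe how small the kernel of an irreducible representation of a finite group can be.
Gasch\"utz \cite{Ga} showed that it can be trivial exactly when the abelian part of the socle is the normal closure of one element.
Broline and Garrison showed that a kernel which is minimal under inclusion is nilpotent (see \cite[Theorems~12.19 and~12.24]{Is}).
The first theorem has been extended to unitary representations of countable groups \cite{BH,CH}; refinements of the second, including a version for quasikernels, are given in \cite{Be}.
Caprace, Janssens and Thilmany \cite{CJT} recently studied a relative problem, which arises when constructing free products in the unit group of a group ring.

\begin{defn}[\cite{CJT}]
The \textbf{center} $\rZ(\sigma)$ of a representation $\sigma$ of a group $G$ is the preimage in $G$ of the center of $\sigma(G)$.
The representation is \textbf{center-preserving on} a subgroup $C\le G$ if $\rZ(\sigma)\cap C\le \rZ(G)$.
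\end{defn}

\noindent\textbf{Notation.}
Unless stated otherwise, groups are finite, and representations are finite-dimensional over a field $F$ whose characteristic does not divide $|G|$.
Constituents are always irreducible.
Let $\rho$ be an irreducible representation of $H\le G$.
A representation $\sigma$ of $G$ \textbf{lies over} $\rho$ if $\rho$ embeds in $\sigma|_H$; in that case $\ker(\sigma)\cap H\le\ker(\rho)$ and $\rZ(\sigma)\cap H\le \rZ(\rho)$.
In any characteristic, the irreducible representations over $\rho$ are the irreducible quotients of $\ind_H^G(\rho)$.
Borrowing a term from \cite{BH}, we call $\rho$ \textbf{$G$-faithful} if $\core_G(\ker\rho)=1$, that is, if $\ind_H^G(\rho)$ is faithful.
We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, and $\Fit(G)=\prod_pO_p(G)$ for the Fitting subgroup.
\smallskip

The main theorem of \cite{CJT} (Theorem~1.2 there) says that if $\rho$ is faithful, then some constituent of $\ind_H^G(\rho)$ is center-preserving on $H$.
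This is easy when $|\rZ(H)|$ is a prime power \cite[Remark~1.4]{CJT}; the difficulty is to treat several primes at once.
Our main result is that different primes never obstruct one another, whether or not $\rho$ is faithful.

\begin{thm}\label{thm:local}
Let $\rho$ be a $G$-faithful irreducible representation of $H\le G$, and let $C$ be a subgroup of $G$ normalized by $H$.
The following are equivalent.
\begin{enumerate}
\item Some constituent of $\ind_H^G(\rho)$ is center-preserving on $C$.
\item For each prime $p$, some constituent of $\ind_H^G(\rho)$ is center-preserving on $C\cap O_p(G)$.
\end{enumerate}
\end{thm}

One can always make $\rho$ $G$-faithful by passing to a quotient of $G$.
This gives a statement with no hypothesis on $\rho$.

\begin{cor}\label{cor:sylow}
Let $\rho$ be any irreducible representation of $H\le G$.
Then $\ind_H^G(\rho)$ has a constituent that is center-preserving on $H$ if and only if, for each prime $p$, it has a constituent that is center-preserving on a Sylow $p$-subgroup of $H$.
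\end{cor}

\begin{rem}
For $C=H$, condition (ii) of Theorem~\ref{thm:local} holds as soon as every $\rZ(\rho)\cap O_p(G)$ has cyclic image in $G/\rZ(G)$.
Indeed, that image then has at most one subgroup of prime order, so at most one non-central element has to be kept non-central, and some constituent of the faithful representation $\ind_H^G(\rho)$ does this.
The theorem of \cite{CJT} is the special case where $\rho$ is faithful, since $\rZ(\rho)=\rZ(H)$ is then cyclic.
At the other extreme, if $H\cap\Fit(G)\le \rZ(G)$, then the conclusion holds for every $G$-faithful $\rho$, whatever the structure of $H$.
\end{rem}

Next we measure how many constituents are center-preserving.
Their number can be $1$ \cite[Example~3.7]{CJT}, so we count dimensions.
The \textbf{weight} of a set of constituents of a representation $V$ is the total dimension of their isotypic components, divided by $\dim V$.
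Let $\varphi$ be Euler's function.

\begin{thm}\label{thm:weight}
Let $\rho$ be a $G$-faithful irreducible representation of $H\le G$, and let $C\le H$ be a subgroup whose image in $G/\rZ(G)$ is cyclic of order $n$.
The constituents of $\ind_H^G(\rho)$ that are center-preserving on $C$ have weight at least $\varphi(n)/n$.

In particular, if $\rho$ is faithful, then the constituents that are center-preserving on $H$ have weight at least $\varphi(n)/n$, where $n=[\rZ(H):H\cap \rZ(G)]$.
\end{thm}

For every $H$, every faithful irreducible $\rho$ and every divisor $n$ of $|\rZ(H)|$, there is a group $G$ giving equality (Example~\ref{exe:wreath}).
The proof of Theorem~\ref{thm:weight} takes less than a page and is independent of Theorem~\ref{thm:local}, so it also provides a short proof of the theorem of \cite{CJT}.

Our last two results remove the assumption on the characteristic and the finiteness of the groups.

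\begin{thm}\label{thm:modular}
Let $F$ be any field of characteristic $\ell>0$, and let $\rho$ be a faithful irreducible $F$-representation of $H\le G$.
Then $\ind_H^G(\rho)$ has an irreducible quotient $\sigma$ with
\[
\rZ(\sigma)\cap H=\{h\in H\mid [h,G]\le O_\ell(G)\}.
\]
In particular, $\sigma$ is center-preserving on $H$ if $O_\ell(G)=1$.
\end{thm}

This is best possible, because $O_\ell(G)$ acts trivially in every irreducible $F$-representation.

\begin{thm}\label{thm:universal}
Let $\rho$ be an irreducible unitary representation of a discrete group $H$ of any cardinality.
The following are equivalent.
\begin{enumerate}
\item Every discrete group $G\ge H$ has an irreducible unitary representation that lies over $\rho$ and is center-preserving on $H$.
\item $\rZ(\rho)=\rZ(H)$, this group is locally cyclic, and $\rho$ is injective on $\{z^2\mid z\in \rZ(H)\}$.
\end{enumerate}
If $H$ is finite, one may restrict to finite groups $G$ in \textup{(i)}.
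\end{thm}

For example, (ii) holds for every faithful irreducible unitary representation of a torsion group, and fails for the faithful characters of $\mathbb Z^2$.
For a finite group, it says that either $\rho$ is faithful, or $\rZ(\rho)=\rZ(H)$ is cyclic of twice odd order and $|\ker\rho|=2$.

\medskip
\noindent\textbf{Outline.}
As in \cite{CJT}, we detect whether an element $h$ becomes central by means of the normal subgroup $[h,G]=\langle[h,g]\mid g\in G\rangle$: we have $h\in \rZ(\sigma)$ if and only if $\sigma$ is trivial on $[h,G]$.
Section~\ref{sec:faithful} contains a version of Gasch\"utz' criterion for constituents of an induced representation.
In Section~\ref{sec:finite} we deduce a version of the Broline--Garrison theorem, prove Theorems~\ref{thm:local} and~\ref{thm:weight}, and give examples delimiting both.
Section~\ref{sec:beyond} treats modular and unitary representations.

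\section{Induced representations with a faithful constituent}\label{sec:faithful}

In this section, $\rho$ is an irreducible representation of $H\le G$.
The first two lemmas hold in any characteristic.
Since $\rZ(\sigma)$ depends only on $\ker(\sigma)$, the first one allows us to assume that $F$ is algebraically closed when proving Theorems~\ref{thm:local} and~\ref{thm:modular}.

\begin{lem}\label{lem:scalars}
Let $\bar F$ be an algebraic closure of an arbitrary field $F$, and let $\bar\rho$ be an irreducible subrepresentation of $\bar F\otimes\rho$.
Then $\ker\bar\rho=\ker\rho$, and the irreducible $F$-representations of $G$ over $\rho$ have the same set of kernels as the irreducible $\bar F$-representations of $G$ over $\bar\rho$.
\end{lem}

\begin{proof}
If $\sigma$ is an irreducible $F$-representation, then every non-zero subquotient of $\bar F\otimes\sigma$, viewed over $F$, is a direct sum of copies of $\sigma$, and so has the same kernel.
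This applies to $\bar\rho$.
If $\sigma$ lies over $\rho$, then $\bar\rho$ embeds in $\bar F\otimes\sigma$, hence in one of its $G$-composition factors.
Conversely, an irreducible $\bar F$-representation $\bar\sigma$ of $G$ is the sum of the scalar multiples of an irreducible $F$-subrepresentation $\sigma$.
Thus $\ker\bar\sigma=\ker\sigma$, and $\sigma$ lies over $\rho$ if $\bar\sigma$ lies over $\bar\rho$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $F$ be arbitrary.
Let $\tau$ be an irreducible representation of $T\trianglelefteq G$ such that $\Hom_{H\cap T}(\rho,\tau)\ne0$.
Then $G$ has an irreducible representation $\sigma$ lying over both $\rho$ and $\tau$.
It satisfies $\ker(\sigma)\cap T=\core_G(\ker\tau)$.
\end{lem}

\begin{proof}
The restriction of $\ind_T^G(\tau)$ to $H$ has $\ind_{H\cap T}^H(\tau|_{H\cap T})$ as a summand, so it contains $\rho$ by Frobenius reciprocity.
Hence some composition factor $\sigma$ of $\ind_T^G(\tau)$ lies over $\rho$.
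The restriction $\sigma|_T$ is a direct sum of conjugates of $\tau$, and all conjugates occur.
\end{proof}

The next lemma extends the classical count of the part of the regular representation on which a normal subgroup acts trivially.

\begin{lem}\label{lem:count}
Let $N\trianglelefteq G$.
The constituents of $\ind_H^G(\rho)$ that are trivial on $N$ have weight $1/[HN:H]$ if $N\cap H\le\ker\rho$, and weight $0$ otherwise.
\end{lem}

\begin{proof}
The sum of their isotypic components is the space of $N$-fixed vectors.
By Mackey's formula, its dimension is $[G:HN]$ times that of the space of $(N\cap H)$-fixed vectors of $\rho$.
The latter space is $H$-invariant, so it is zero unless $N\cap H\le\ker\rho$.
\end{proof}

\begin{lem}\label{lem:perfect}
Let $X,B\trianglelefteq G$ centralize each other, with $X$ perfect and $B$ abelian.
If $X\le HB$, then $X\le H$.
\end{lem}

\begin{proof}
We have $XB=(XB\cap H)B$ with $B$ central in $XB$, so $X=[XB,XB]\le H$.
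\end{proof}

Let $\SocA(G)$ be the product of the abelian minimal normal subgroups of $G$.
It is a semisimple $\mathbb Z[G]$-module.
As in Gasch\"utz' theorem, it carries the only obstruction to faithfulness.
The following should be compared with \cite[Lemma~3.3 and Proposition~3.4]{CJT}, which give sufficient conditions when $\rho$ is faithful.

\begin{prop}\label{prop:gaschutz}
Let $F$ be algebraically closed, let $\rho$ be $G$-faithful, and put $A=\SocA(G)$.
Suppose that $A$ has a $G$-faithful linear character $\lambda$ whose restriction to $A\cap H$ occurs in $\rho$.
Then $\ind_H^G(\rho)$ has a faithful constituent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:glue}, $HA$ has an irreducible representation over $\rho$ and $\lambda$.
Its kernel contains no abelian minimal normal subgroup of $G$, because $\lambda$ is $G$-faithful.
It contains no non-abelian one either, since such a subgroup would lie in $H$ by Lemma~\ref{lem:perfect}, hence in $\ker\rho$.
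We may therefore choose a subgroup $L\ge HA$ that is maximal among those having a $G$-faithful irreducible representation $\theta$ over $\rho$.

Suppose that $L\ne G$.
Choose $L'\le G$ containing $L$ as a maximal subgroup, and put $d=[L':L]$.
By the choice of $L$, each constituent of $\ind_L^{L'}(\theta)$ is trivial on some minimal normal subgroup $M$ of $G$ contained in $L'$.
As $\theta$ is $G$-faithful, $M\not\le L$.
Thus $M$ is perfect and $LM=L'$.
In particular $d\ge3$, and by Lemma~\ref{lem:count} at least $d$ distinct subgroups $M$ occur.
Three of them induce transitive permutation groups $M_1,M_2,M_3$ on $L'/L$ that centralize each other.
The centralizer of $M_1$ in the symmetric group is semiregular, so it equals both $M_2$ and $M_3$.
Hence $M_2$ is abelian.
It is also perfect and transitive, a contradiction.
\end{proof}

\section{Constituents that are center-preserving on a subgroup}\label{sec:finite}

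\subsection{Minimal kernels and the proof of Theorem~\ref{thm:local}}

For $H=1$, the next proposition applies to all cyclic subgroups of $\rZ(\sigma)$, and amounts to the known fact that $\rZ(\sigma)$ is nilpotent (see \cite[Theorem~12.24]{Is} and \cite{Be}).

\begin{prop}\label{prop:minimal}
Let $F$ be algebraically closed and let $\rho$ be a $G$-faithful irreducible representation of $H\le G$.
Let $\sigma$ be a constituent of $\ind_H^G(\rho)$ whose kernel is minimal among the kernels of the constituents.
Then $\rZ(\sigma)$ is solvable, and every nilpotent subgroup of $\rZ(\sigma)$ normalized by $H$ is contained in $\Fit(G)$.
\end{prop}

\begin{proof}
Let $Q\le \rZ(\sigma)$ be normalized by $H$, and either nilpotent or perfect.
Let $X$ be the normal closure of $Q$ in $G$, and let $R$ be the last term of the lower central series of $X$.
Both assertions follow if we show that $R=1$; for the first, take for $Q$ the last term of the derived series of $\rZ(\sigma)$.

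Suppose that $R\ne1$, and put $N=\ker\sigma$.
We have $R\le[X,G]\le N$ and $N\cap H\le\ker\rho$.
Since $\rho$ is $G$-faithful, $R\not\le H$.
Let $N_0$ be maximal among the normal subgroups of $G$ contained in $N$ and satisfying $R\not\le HN_0$.
Then $N_0\ne N$.
We shall contradict the minimality of $N$ by finding a constituent with kernel $N_0$.

As $N_0\cap H\le\ker\rho$, we may view $\rho$ as a representation of $HN_0/N_0$, and replace all groups by their images in $G/N_0$.
We now have
\begin{equation}\label{eq:star}\tag{$*$}
R\not\le H,\qquad\text{and}\qquad R\le HM\ \text{ whenever }1\ne M\trianglelefteq G,\ M\le N,
\end{equation}
and we must find a faithful constituent.
The kernel of $\ind_H^G(\rho)$ lies in $N\cap H$, so it is trivial by \eqref{eq:star}.
Thus $\rho$ is still $G$-faithful, and it is enough to construct a character as in Proposition~\ref{prop:gaschutz}.
Put
\[
A=\SocA(G),\qquad A_1=A\cap N,\qquad B=C_A(X).
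\]

\step{1}{We have $R\not\le HB$.}

Suppose that $R\le HB$.
If $Q$ is perfect, then so is $X$, and Lemma~\ref{lem:perfect} gives $R=X\le H$.
If $Q$ is nilpotent, note that $HB$ normalizes $Q$, so that $Q\trianglelefteq QR$.
Since $X/R$ is nilpotent, $Q$ is subnormal in $X$, hence in $G$.
Therefore $Q\le\Fit(G)$, so $X$ is nilpotent and $R=1$.
Both conclusions contradict \eqref{eq:star}.

\step{2}{We have $A=A_1\times B$.
Each minimal normal subgroup $M\le A$ of $G$ lies in $A_1$ or in $B$, and in the former case $A=(A\cap H)BM$.}

By Step~1 and \eqref{eq:star}, $B\cap N=1$.
If $M\not\le A_1$, then $[M,X]\le M\cap N=1$, so $M\le B$.
This gives $A=A_1\times B$.
If $M\le A_1$, then $M\not\le B$, so $M=[M,X]$ and hence $M\le R$.
As $A_1$ is generated by minimal normal subgroups of $G$, we obtain $A_1\le R$.
Now \eqref{eq:star} yields $A_1\le HM$, that is, $A_1=(A_1\cap H)M$, for each such $M\le A_1$.

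\step{3}{Construction of the character.}

Since $\sigma$ lies over $\rho$, there is a linear character $\lambda$ of $A$ occurring in $\sigma$ whose restriction to $A\cap H$ occurs in $\rho$.
By Clifford's theorem, $\core_G(\ker\lambda)=A_1$.
If $A_1=1$, we are done.
Otherwise $R\le HA_1$, so $A_1\not\le HB$ by Step~1.
Hence $A$ has a non-trivial linear character $\mu$ that is trivial on $(A\cap H)B$.
The character $\lambda\mu$ agrees with $\lambda$ on $A\cap H$ and on $B$, and with $\mu$ on $A_1$.
By Step~2, it is non-trivial on every minimal normal subgroup of $G$ contained in $A$.
Proposition~\ref{prop:gaschutz} therefore applies to $\lambda\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Clearly (i) implies (ii).
For the converse we may assume that $F$ is algebraically closed.
For each prime $p$ dividing $|G|$, write $T_p=O_p(G)$, and let $\sigma_p$ be a constituent that is center-preserving on $C\cap T_p$.
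Put $T=\Fit(G)$.

Since $H\cap T=\prod_p(H\cap T_p)$, a constituent of $\rho|_{H\cap T}$ is an outer tensor product of irreducible representations $\beta_p$ of the groups $H\cap T_p$.
As $\sigma_p$ lies over $\rho$, some constituent $\tau_p$ of $\sigma_p|_{T_p}$ lies over $\beta_p$.
Applying Lemma~\ref{lem:glue} to the outer tensor product of the $\tau_p$, we obtain a constituent $\sigma'$ of $\ind_H^G(\rho)$ with
\[
\ker(\sigma')\cap T_p=\core_G(\ker\tau_p)=\ker(\sigma_p)\cap T_p\quad\text{for all }p.
\]
For $x\in T_p$ we have $[x,G]\le T_p$, so $\rZ(\sigma')\cap T_p=\rZ(\sigma_p)\cap T_p$.
Thus $\sigma'$ is center-preserving on every Sylow subgroup of $C\cap T$, hence on $C\cap T$.

Choose a constituent $\sigma$ with minimal kernel, subject to $\ker\sigma\le\ker\sigma'$.
It is again center-preserving on $C\cap T$.
The group $Y=C\cap \rZ(\sigma)$ is normalized by $H$.
By Proposition~\ref{prop:minimal}, it is solvable and $\Fit(Y)\le T$.
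Hence $\Fit(Y)\le \rZ(G)$.
The Fitting subgroup of a solvable group contains its own centralizer, so $Y=\Fit(Y)\le \rZ(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sylow}]
Only the sufficiency needs a proof.
Let $\sigma_p$ be a constituent that is center-preserving on a Sylow $p$-subgroup $H_p$ of $H$, and let bars denote images modulo $\core_G(\ker\rho)$.
Then $\rho$ is $\bar G$-faithful, and $\sigma_p$ is center-preserving on $\bar H_p\ge\bar H\cap O_p(\bar G)$.
Theorem~\ref{thm:local} gives a constituent $\sigma$ such that $Y=H\cap \rZ(\sigma)$ has central image in $\bar G$.
Thus $Y\cap H_p\le \rZ(\sigma_p)\cap H_p\le \rZ(G)$ for all $p$.
These subgroups generate $Y$, because $Y\trianglelefteq H$.
\end{proof}

\begin{rem}
When $H$ is central, the subgroup $C$ in Theorem~\ref{thm:local} is arbitrary.
This gives a projective statement.
Let $c\in \mathrm H^2(G,\mathbb C^\times)$ be represented by a central extension $\tilde G$ of $G$ by a finite group $\mu\le\mathbb C^\times$, and let $\rZ_c(G)$ be the image of $\rZ(\tilde G)$ in $G$.
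Apply the theorem to the tautological character of $\mu\le\tilde G$ and to the preimage of a subgroup $C\le G$.
It follows that $G$ has an irreducible projective representation of class $c$ whose kernel meets $C$ inside $\rZ_c(G)$ if and only if the same holds for each $C\cap O_p(G)$ in place of $C$.
For each class $c$, this reduces \cite[Question~4.12]{CJT} to subgroups of the groups $O_p(G)$.
\end{rem}

\subsection{The proof of Theorem~\ref{thm:weight}}

The following observation holds in all groups, finite or not.

\begin{lem}\label{lem:gap}
Let $L\le G$ be arbitrary groups, let $h\in L$, and put $K=[h,G]$.
Suppose that $d=[LK:L]$ is finite.
Then $[h^{d!},G]\le L$.
If $h$ has prime order $p$ modulo $\rZ(G)$, then $d=1$ or $d\ge p$.
\end{lem}

\begin{proof}
The subgroup $X=\langle h\rangle K$ is normal in $G$, and $LX=LK$.
Hence all orbits of $X$ on $G/L$ have size $d$, and $h^{d!}\in\core_G(L)$.
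This proves the first assertion.
If $d<p$, then $h\in\langle h^{d!}\rangle \rZ(G)$, so $K=[h^{d!},G]\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
For each prime $p\mid n$, choose $h_p\in C$ of order $p$ modulo $\rZ(G)$, and put $K_p=[h_p,G]$.
A representation of $G$ is center-preserving on $C$ if and only if it is non-trivial on every $K_p$.
As $\rho$ is $G$-faithful, no $K_p$ is contained in $\ker\rho$.
So the first assertion is a special case of the following.

\begin{claim*}
Let $H\le L\le G$, let $\theta$ be an irreducible representation of $L$, and let $P$ be a set of prime divisors of $n$ such that $K_p\not\le\ker\theta$ for all $p\in P$.
The constituents of $\ind_L^G(\theta)$ that are non-trivial on $K_p$ for all $p\in P$ have weight at least $\prod_{p\in P}(1-1/p)$.
\end{claim*}

We use induction on $|P|$, the case $P=\varnothing$ being trivial.
If $K_p\le L$ for some $p\in P$, then every constituent is non-trivial on $K_p$, and we may discard $p$.
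Otherwise, let $L'$ be minimal among the subgroups $LK_p$ with $p\in P$, and put
\[
d=[L':L]>1,\qquad J=\{p\in P\mid K_p\le L'\}\ne\varnothing.
\]
For $p\in J$ we have $LK_p=L'$ by minimality, so $p\le d$ by Lemma~\ref{lem:gap}.
By Lemma~\ref{lem:count}, the constituents $\theta'$ of $\ind_L^{L'}(\theta)$ that are non-trivial on $K_p$ for all $p\in J$ have weight at least
\[
1-\frac{|J|}{d}=\prod_{k=d-|J|+1}^{d}\Bigl(1-\frac1k\Bigr)\ \ge\ \prod_{p\in J}\Bigl(1-\frac1p\Bigr).
\]
The inequality holds because the elements of $J$ are distinct integers not exceeding $d$.
For $p\in P\setminus J$ we have $K_p\not\le L'$, so $K_p\not\le\ker\theta'$.
The induction hypothesis thus applies to $(L',\theta',P\setminus J)$ for each of these $\theta'$, and the Claim follows by inducing in stages.

If $\rho$ is faithful, then $\rZ(H)$ is cyclic and contains $\rZ(\sigma)\cap H$ for every constituent $\sigma$.
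The second assertion follows by taking $C=\rZ(H)$.
\end{proof}

\subsection{Examples}

\begin{exe}[The bound is attained]\label{exe:wreath}
Let $H$ be any group and let $Z_0\le \rZ(H)$.
In the wreath product $H\wr C_2=(H\times H)\rtimes C_2$, write $\delta(z)=(z,z^{-1})$ for $z\in \rZ(H)$.
Put
\[
G=(H\wr C_2)/\delta(Z_0),\qquad D=\delta(\rZ(H))/\delta(Z_0)\cong \rZ(H)/Z_0,
\]
and embed $H$ in $G$ as the first factor.
Then $D\cap H=1$, and every subgroup of $D$ is normal in $G$.
For $z\in \rZ(H)$, the group $[z,G]$ is generated by the image of $\delta(z)$.
Hence $H\cap \rZ(G)=Z_0$, and a representation of $G$ is center-preserving on $\rZ(H)$ if and only if it is faithful on $D$.

Now let $H$ be finite with a faithful irreducible representation $\rho$, and let $Z_0$ have index $n$ in $\rZ(H)$.
Then $D$ is cyclic of order $n$.
By Lemma~\ref{lem:count} and inclusion--exclusion, the constituents of $\ind_H^G(\rho)$ that are center-preserving on $H$ have weight exactly $\varphi(n)/n$.
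\end{exe}

\begin{exe}[The hypotheses on the position of $C$ are needed]
Let $F=\mathbb C$ and $G=(\mathbb F_4\rtimes\mathbb F_4^\times)\times(\mathbb F_8\rtimes\mathbb F_8^\times)$.
Choose non-trivial additive characters $\varepsilon_4$ of $\mathbb F_4$ and $\varepsilon_8$ of $\mathbb F_8$, and view them as characters of $\Fit(G)=\mathbb F_4\times\mathbb F_8$.
Let $H$ be the subgroup of index $2$ in $\Fit(G)$ on which they agree.
Their common restriction $\rho$ is $G$-faithful.
Every constituent of $\ind_H^G(\rho)$ lies over $\varepsilon_4$ or $\varepsilon_8$, so it is trivial on $\mathbb F_8$ or on $\mathbb F_4$.
Hence none is center-preserving on $C=\mathbb F_4^\times\times\mathbb F_8^\times$, although $C$ is cyclic and $C\cap\Fit(G)=1$.
So $C$ cannot be an arbitrary subgroup of $G$ in Theorem~\ref{thm:local}, nor an arbitrary cyclic subgroup in Theorem~\ref{thm:weight}.
\end{exe}

\begin{exe}[No product inequality]
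Corollary~\ref{cor:sylow} and Theorem~\ref{thm:weight} suggest that the weight for $H$ might always be at least the product of the weights for its Sylow subgroups.
This is false.
Let
\[
G=(E_1\times E_2\times\mathrm{SL}_2(3))/\langle z_1z_2z_3\rangle,
\]
where $E_1,E_2$ are dihedral of order $8$ and $z_1,z_2,z_3$ are the central involutions of the three factors.
Let $H=\langle x_1,x_2\rangle\times\langle y\rangle$, with $x_i\in E_i$ a non-central involution and $y\in\mathrm{SL}_2(3)$ of order $3$.
Then $[x_i,G]=\langle z_i\rangle$, $[x_1x_2,G]=\langle z_1,z_2\rangle$ and $[y,G]=Q_8$.
The group $\langle z_1\rangle Q_8=\langle z_2\rangle Q_8$ has order $16$ and meets $H$ trivially.
For any $\rho$, Lemma~\ref{lem:count} shows that the constituents that are center-preserving on $\langle x_1,x_2\rangle$, on $\langle y\rangle$ and on $H$ have weights $\frac14$, $\frac78$ and $\frac3{16}$ respectively, and $\frac3{16}<\frac14\cdot\frac78$.
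\end{exe}

\section{Modular and unitary representations}\label{sec:beyond}

\subsection{The modular case}

In this subsection, $F$ is algebraically closed of characteristic $\ell>0$, and $\ell$ may divide $|G|$.
Recall that a normal $\ell$-subgroup acts trivially in every irreducible representation.
Lemma~\ref{lem:count} is no longer available, and we make no quantitative claim.
We follow instead the reduction to minimal normal subgroups in the proof of \cite[Theorem~3.5]{CJT}.
The main new point is the modular version of \cite[Lemma~3.3]{CJT}, whose original proof relies on complete reducibility.

\begin{lem}\label{lem:semidirect}
Let $G=N\rtimes H$, where $N$ is a non-abelian minimal normal subgroup of $G$, and let $\rho$ be a faithful irreducible representation of $H$.
Then some faithful irreducible representation of $G$ lies over $\rho$.
\end{lem}

\begin{proof}
Let $S$ be the product of the minimal normal subgroups of $G$ other than $N$.
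The socle of $G$ is $T=S\times N$, and $H\cap T=\{s\alpha(s)\mid s\in S\}$ for a homomorphism $\alpha\colon S\to N$.
The subgroup $S_0=\ker\alpha=S\cap H$ is normalized by $H$ and centralized by $N$, so it is normal in $G$.
Let $\tilde\rho$ be the inflation of $\rho$ along $G\to G/N\cong H$.
Then $\tilde\rho(s)=\rho(s\alpha(s))$ for $s\in S$, and $\tilde\rho$ is faithful on $S$.
By Clifford's theorem, $\tilde\rho|_S$ has a $G$-faithful irreducible direct summand $\beta$.

It suffices to find a $G$-faithful irreducible representation $\gamma$ of $S$ and a non-trivial irreducible representation $\nu$ of $N$ such that
\begin{equation}\label{eq:hom}\tag{$**$}
\Hom_S\bigl(\beta,\gamma\otimes(\nu\circ\alpha)\bigr)\ne0.
\end{equation}
Indeed, Lemma~\ref{lem:glue} then applies to the outer tensor product $\gamma\boxtimes\nu$, and yields an irreducible representation over $\rho$ that is non-trivial on every minimal normal subgroup of $G$.

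\smallskip\noindent\textbf{Case 1.} \emph{$[S:S_0]\le2$.}

Take $\gamma=\beta$ and any non-trivial irreducible $\nu$.
The group $\nu(\alpha(S))$ is generated by an operator $e$ with $e^2=1$.
If $e$ had no non-zero fixed vector, we would have $e=-1\ne1$, whereas $\nu(N)$ is a product of non-abelian simple groups and has trivial center.
Thus \eqref{eq:hom} holds.

\smallskip\noindent\textbf{Case 2.} \emph{$[S:S_0]>2$.}

Normal subgroups of order $2$ are central, so by Schur's lemma for $\tilde\rho$ at most one of them lies in $S$.
Hence $G$ has a minimal normal subgroup $M\le S$ with $M\not\le S_0$ and $|M|>2$.
As $S$ is a product of minimal normal subgroups, we can write $S=S_1\times M$ with $S_0\le S_1\trianglelefteq G$.
Accordingly $\beta=\beta_1\boxtimes\chi$, with $\chi$ non-trivial.
We claim that $\gamma=\beta_1\boxtimes\chi'$ is $G$-faithful for some irreducible $\chi'\not\cong\chi$.
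Note that for any $\chi'$, the kernel of $\gamma$ contains no minimal normal subgroup of $G$ lying in $S_1$.

If $M$ is non-abelian, then all other minimal normal subgroups of $G$ in $S$ lie in $C_S(M)=S_1$, so any non-trivial $\chi'$ makes $\gamma$ $G$-faithful.
By Burnside's $p^aq^b$ theorem, $M$ has at least three $\ell$-regular classes, hence at least three irreducible representations.
The claim follows.

If $M$ is abelian, it is an $\ell'$-group, since $\chi$ is non-trivial.
The minimal normal subgroups of $G$ that lie in $S$ but not in $S_1$ centralize $S_1$ and project isomorphically onto $M$.
They are therefore exactly the graphs of the $G$-homomorphisms $f\colon M\to \rZ(S_1)$.
Let $\zeta$ be the central character of $\beta_1$.
Then $\gamma$ fails to be $G$-faithful if and only if $\chi'=(\zeta\circ f)^{-1}$ for some such $f$.
These characters form a subgroup of $\Hom(M,F^\times)$ that does not contain $\chi$.
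Its complement has at least $|M|/2>1$ elements, which proves the claim.

Since $S_0\le S_1$, we have $\Hom_{S_0}(\beta,\gamma)\ne0$.
Equivalently, $\beta\otimes\gamma^*$ has non-zero $S_0$-coinvariants.
So it has an irreducible $S$-quotient of the form $\eta\circ\alpha$, with $\eta$ a representation of $\alpha(S)$.
As $\Hom_S(\beta,\gamma)=0$, the representation $\eta$ is non-trivial.
Any irreducible representation $\nu$ of $N$ over $\eta$ is then non-trivial and satisfies \eqref{eq:hom}.
\end{proof}

\begin{prop}\label{prop:modular}
Let $\rho$ be a faithful irreducible representation of $H\le G$, and let $P$ be a set of primes.
For each $p\in P$, let $h_p\in H$ be a $p$-element such that $K_p=[h_p,G]$ is not an $\ell$-group.
Then some irreducible representation of $G$ over $\rho$ is non-trivial on every $K_p$.
\end{prop}

\begin{proof}
Consider a counterexample with $(|G|,[G:H],|P|)$ lexicographically minimal.
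Let $M_p\ne1$ be the smallest normal subgroup of $K_p$ whose quotient is an $\ell$-group.
It is normal in $G$, and an irreducible representation of $G$ is trivial on $K_p$ if and only if it is trivial on $M_p$.

\step{1}{We have $O_\ell(G)=1$ and $K_p\cap H=1$, and the $M_p$ are pairwise distinct minimal normal subgroups of $G$.}

We have $H\cap O_\ell(G)\le O_\ell(H)=1$, so the hypotheses pass to $G/O_\ell(G)$.
Hence $O_\ell(G)=1$.
If $K_p\cap H\ne1$, or if $M_q\le M_p$ for some $q\ne p$, then $p$ can be removed from $P$ without changing the conclusion.
So neither happens.
Finally, a normal subgroup $M$ of $G$ with $1<M<M_p$ would meet $H$ trivially and contain no $M_q$, and $G/M$ would be a smaller counterexample.

\step{2}{Each $M_p$ is an abelian $\ell'$-group.}

If $M_p$ is non-abelian, let $N$ be the product of one $H$-orbit of its simple factors.
Lemma~\ref{lem:semidirect} gives a faithful irreducible representation of $HN$ over $\rho$.
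Replacing $H$ by $HN$ produces a counterexample of smaller index.
So $M_p$ is abelian, and it is an $\ell'$-group because $O_\ell(G)=1$.

\step{3}{There is a total order $\prec$ on $P$ such that $M_p\not\le H\prod_{q\prec p}M_q$ for all $p\in P$.}

For $q\ne p$ we have $M_q\cap K_p=1$, since otherwise the $\ell'$-group $M_q$ would lie in $K_p$, hence in $M_p$.
Together with $K_p\cap H=1$, this shows that $h_p$ centralizes $H\prod_{q\ne p}M_q$.
If $h_p$ does not centralize $M_p$, the required property of $p$ therefore holds for any order.

Suppose that $h_p$ centralizes $M_p$.
Then so does $K_p$.
Thus $K_p$ is the direct product of $M_p$ and an $\ell$-group, and the latter is trivial because $O_\ell(G)=1$.
Now $h_p$ centralizes $K_p=M_p$, so $[h_p,g]^k=[h_p^k,g]$ for all $g\in G$ and all $k$.
Hence $M_p$ is a $p$-group.
List the primes of this kind first.
For such a prime $p$, the index of $H$ in $H\prod_{q\prec p}M_q$ is prime to $p$, whereas $[HM_p:H]=|M_p|$.
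This proves Step~3.

\smallskip
Let $A=\prod_pM_p$, an abelian normal $\ell'$-subgroup of $G$.
Start from a linear character of $A\cap H$ occurring in $\rho$, and extend it to $A$ by adjoining the $M_p$ in the order $\prec$.
By Step~3 there are at least two extensions at each stage, and at most one of them is trivial on the subgroup just adjoined.
We obtain a character of $A$ that is non-trivial on every $M_p$.
Lemma~\ref{lem:glue} now contradicts the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
By Lemma~\ref{lem:scalars}, we may assume that $F$ is algebraically closed.
Put $Z_0=\{h\in H\mid[h,G]\le O_\ell(G)\}$.
Every irreducible $\sigma$ over $\rho$ satisfies $Z_0\le \rZ(\sigma)\cap H\le \rZ(H)$, and $\rZ(H)$ is cyclic.
For each prime $p$ dividing $[\rZ(H):Z_0]$, choose a $p$-element $h_p\in \rZ(H)$ of order $p$ modulo $Z_0$.
Proposition~\ref{prop:modular} provides $\sigma$ over $\rho$ such that $\rZ(\sigma)$ contains no $h_p$.
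Hence $\rZ(\sigma)\cap H=Z_0$.
\end{proof}

\begin{exe}
Theorem~\ref{thm:local} does not extend to the modular case, even when $\Fit(G)=1$.
Let $\ell=3$, $G_1=\mathrm{PSL}_2(5)$, $G_2=\mathrm{PSL}_2(17)$ and $G=G_1\times G_2$.
Let $B_i$ be a Borel subgroup of $G_i$, and $\varepsilon_i$ its character of order $2$.
The permutation module $F[G_i/B_i]$ is projective, since $3\nmid|B_i|$.
Its endomorphism algebra is $F[x]/(x^2)$, since the action is $2$-transitive of degree divisible by $3$.
So it is the projective cover of the trivial module, and no non-trivial irreducible representation of $G_i$ has a non-zero $B_i$-fixed vector.
Let $H\le B_1\times B_2$ be the subgroup on which $\varepsilon_1$ and $\varepsilon_2$ agree, and let $\rho$ be their common restriction, which is $G$-faithful.
An irreducible representation of $G$ over $\rho$ lies over $\varepsilon_1\boxtimes1$ or $1\boxtimes\varepsilon_2$, so it is trivial on $G_2$ or on $G_1$.
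It is therefore not center-preserving on the cyclic subgroup of order $85$ of $H$.
\end{exe}

\subsection{The unitary case}

From now on, groups are discrete of any cardinality, and representations are unitary.
A \emph{state} of a group is a normalized function of positive type.
The cyclic representation $\pi_\omega$ attached to a state $\omega$ is irreducible if and only if $\omega$ is \emph{pure}, that is, an extreme point of the set of states.
If $\omega'$ extends $\omega$ to a larger group, then $\pi_{\omega'}$ lies over $\pi_\omega$.
The extension of $\omega$ by zero is a diagonal matrix coefficient of the representation induced from $\pi_\omega$.
Weak containment is transitive and is preserved by induction.
For these facts, see \cite[Appendices C, E and F]{BHV}.

The following substitute for Lemma~\ref{lem:count} is an application of Bauer's minimum principle.
We use the convention $1/\infty=0$.

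\begin{lem}\label{lem:state}
Let $L\le L'$, let $\omega$ be a pure state of $L$, and let $(N_i)$ be a countable family of subgroups of $L'$ with $\sum_i1/[N_i:N_i\cap L]<1$.
Then $\omega$ extends to a pure state $\omega'$ of $L'$ such that $\pi_{\omega'}$ is non-trivial on every $N_i$ and is weakly contained in $\pi=\ind_L^{L'}(\pi_\omega)$.
\end{lem}

\begin{proof}
Choose finite non-empty sets $X_i\subseteq N_i$, each consisting of elements in distinct left cosets of $L$, such that $\sum_i1/|X_i|<1$.
Put $a_i=|X_i|^{-1}\sum_{x\in X_i}\pi(x)$.
Let $\mathcal S$ be the set of states $\psi$ of the $C^*$-algebra generated by $\pi(L')$ such that $\psi\circ\pi$ restricts to $\omega$ on $L$.
Since $\omega$ is pure, $\mathcal S$ is a weak* compact face of the state space.
It contains the state $\psi_0$ given by extending $\omega$ by zero, and $\psi_0(a_i^*a_i)=1/|X_i|$.

The function $f\colon\mathcal S\to[0,\infty]$ defined by $f(\psi)=\sum_i\psi(a_i^*a_i)$ is affine and lower semicontinuous.
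Its minimizers thus form a non-empty compact face, which has an extreme point $\psi$ by the Krein--Milman theorem.
Then $\omega'=\psi\circ\pi$ is pure, $\pi_{\omega'}$ is weakly contained in $\pi$, and $f(\psi)\le f(\psi_0)<1$.
If $\pi_{\omega'}$ were trivial on $N_i$, we would have $\psi(a_i^*a_i)=1$.
\end{proof}

\begin{thm}\label{thm:unitary}
Let $\rho$ be a $G$-faithful irreducible unitary representation of $H\le G$.
Suppose that $\Gamma=\rZ(\rho)/(H\cap \rZ(G))$ is countable and has at most one subgroup of each prime order, as is the case when $\Gamma$ is locally cyclic.
Then $G$ has an irreducible unitary representation that lies over $\rho$, is weakly contained in $\ind_H^G(\rho)$, and is center-preserving on $H$.
\end{thm}

\begin{proof}
A representation over $\rho$ is center-preserving on $H$ if it is non-trivial on $[h,G]$ for every $h\in \rZ(\rho)$ of prime or infinite order in $\Gamma$.
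The subgroup $K=[h,G]$ depends only on the cyclic subgroup of $\Gamma$ generated by $h$.
If $K\cap H\not\le\ker\rho$, the condition on $K$ is automatic, and we discard it.
For the remaining $K$ we have $K\not\le H$, because $\rho$ is $G$-faithful.
Moreover, if $d=[HK:H]$ is finite, then $[h^{d!},G]\le K\cap H\le\ker\rho$ by Lemma~\ref{lem:gap}, so $h^{d!}\in \rZ(G)$ and $h$ has prime order in $\Gamma$.
We are left with two families of subgroups:
\begin{itemize}[leftmargin=2em]
\item subgroups $K_p=[h_p,G]$, indexed by a set $P$ of primes, with $h_p\in H$ of order $p$ modulo $\rZ(G)$ and $1<[HK_p:H]<\infty$;
\item at most countably many subgroups $N_1,N_2,\dots$ with $[N_i:N_i\cap H]=\infty$.
\end{itemize}

We construct a finite or infinite chain $H=L_0<L_1<\cdots$ with finite successive indices, and pure states $\omega_k$ of $L_k$, each extending the previous one.
Write $\theta_k=\pi_{\omega_k}$, and choose $\omega_0$ with $\theta_0\cong\rho$.
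If $L_k$ contains every $K_p$, stop.
Otherwise let $q$ be the least prime in $P$ with $K_q\not\le L_k$, and let $L_{k+1}$ be minimal among the groups $L_kK_p$ that satisfy $L_k<L_kK_p\le L_kK_q$.
Put
\[
d_k=[L_{k+1}:L_k],\qquad J_k=\{p\in P\mid K_p\le L_{k+1},\ K_p\not\le L_k\}.
\]
For $p\in J_k$, minimality and Lemma~\ref{lem:gap} give $[K_p:K_p\cap L_k]=d_k\ge p$.
Hence $|J_k|<d_k$, and $|J_k|<d_k/2$ if $d_k\ge11$.

Call an index $i$ \emph{eligible} at stage $k$ if $d_k\ge11$, the representation $\theta_k$ is trivial on $N_i\cap L_k$, and $N_i\cap L_{k+1}\ne N_i\cap L_k$.
Apply Lemma~\ref{lem:state} to the subgroups $K_p$ with $p\in J_k$, together with $N_i\cap L_{k+1}$ for the least eligible $i$, if there is one.
This last subgroup contributes at most $1/2$ to the sum, so the lemma does apply.
It provides $\omega_{k+1}$.

Let $L=\bigcup_kL_k$, and let $\omega$ be the common extension of the $\omega_k$.
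It is pure, because all its restrictions $\omega_k$ are.
By induction, $\theta_k$ is weakly contained in $\ind_H^{L_k}(\rho)$.
Since $\omega$ is the pointwise limit of the extensions by zero of the $\omega_k$, the representation $\theta=\pi_\omega$ is weakly contained in $\ind_H^L(\rho)$.
The index $[L_kK_q:L_k]$ decreases at each stage where the prime $q$ is used.
Hence $L$ contains every $K_p$, and $\theta$ is non-trivial on each of them.

Suppose that $\theta$ is trivial on $N_i\cap L$.
Then $i$ was never selected.
Each smaller index is selected at most once, so $i$ was eligible only finitely often.
The sets $J_k$ are non-empty and disjoint, so $d_k\ge11$ for all but at most four values of $k$.
It follows that the sequence $N_i\cap L_k$ is eventually constant.
Thus $[N_i\cap L:N_i\cap H]$ is finite, and $[N_i:N_i\cap L]=\infty$.
A last application of Lemma~\ref{lem:state}, to $L\le G$ and to all such $N_i$, gives the required representation.
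\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Assume (ii), and let $G\ge H$.
The kernel of $\rho$ lies in $\rZ(H)$, so it is locally cyclic of exponent at most $2$.
Hence $N=\core_G(\ker\rho)$ has order at most $2$.
Theorem~\ref{thm:unitary}, applied to $H/N\le G/N$, gives an irreducible $\sigma$ over $\rho$ such that $[h,G]\le N$ for all $h\in \rZ(\sigma)\cap H$.
If $N=1$, we are done.
Otherwise, note that such an $h$ lies in $\rZ(\rho)=\rZ(H)$.
So $\langle h\rangle N$ is a cyclic normal subgroup of $G$ containing an involution, and is therefore finite of even order.
Each $g\in G$ acts on it by raising to an odd power.
Thus $[h,g]$ is an even power of $h$ lying in $\ker\rho$, and it is trivial by (ii).
This proves (i).

Conversely, assume (i).
Taking $G=H$ gives $\rZ(\rho)=\rZ(H)$.
If $\rZ(H)$ is not locally cyclic, it has subgroups $Z_0\le Z_1$ with $Z_1/Z_0\cong C_p\times C_p$ for some prime $p$.
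In the group $G$ of Example~\ref{exe:wreath}, the subgroup $D$ then contains a copy $E$ of $C_p\times C_p$, all of whose subgroups are normal in $G$.
In an irreducible representation of $G$, a common eigenvector of $E$ is fixed by a non-trivial subgroup of $E$.
That subgroup is normal, so it acts trivially.
Hence no irreducible representation of $G$ is center-preserving on $H$, contrary to (i).

Finally, suppose that $z\in \rZ(H)$ and $1\ne z^2\in\ker\rho$.
Embed $H$ as the first factor in
\[
G=(H\wr C_2)/\{(y,y)\mid y\in \rZ(H)\}.
\]
The generator of $C_2$ inverts $z$, so $[z,G]=\langle z^2\rangle\ne1$.
This normal subgroup has non-zero fixed vectors in every irreducible $\sigma$ over $\rho$, so it acts trivially.
Thus $z\in \rZ(\sigma)\setminus \rZ(G)$, again contrary to (i).
All the groups $G$ used here are finite when $H$ is finite, which proves the last assertion.
\end{proof}

\end{document}
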